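\documentclass[twocolumn,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\begin{document}
\title{First-order planar ordering without a threshold in an S = 1 Heisenberg metamagnet with nondiagonal spin exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semi-classical S = 1 model of FeBr$_2$ is analyzed rigorously for diagonal exchange of large but finite range and strong single-ion anisotropy. The planar spin components are proved to order inside the antiferromagnetic phase. The transition is of first order however small the nondiagonal exchange $J_{xz}$ is, provided the range is large enough. The planar order parameter jumps by an amount proportional to $|J_{xz}|^3$. The latent heat and, in an axial field, the jump of the axial magnetization are proportional to $J_{xz}^6$. The discontinuity survives a small tilt of the field. A weakly first-order transition therefore does not require the couplings to lie near a threshold.
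\end{abstract}

\maketitle

\section{Introduction}

In the metamagnet FeBr$_2$ the iron spins order along the hexagonal axis, parallel within a triangular layer and antiparallel in adjacent layers. Inside this phase the specific heat shows a sharp peak on top of a broad anomaly.\cite{aru96} In a tilted field the magnetization jumps, which has been attributed to a weakly first-order ordering of the planar spin components.\cite{pet98}

Pleimling and Selke,\cite{ps98} and in more detail Pleimling,\cite{ple99} simulated a semi-classical S = 1 model containing a nondiagonal exchange $J_{xz}$ between axial and planar components. They found that the planar components order at a temperature $T_{xy}$ below the axial transition. In Ref.~\onlinecite{ple99} jumps at $T_{xy}$ were seen only when $|J_{xz}|$ exceeded a threshold of about 18 times the interlayer coupling. The compound was accordingly placed near the border between continuous and discontinuous behavior. Transverse ordering in a tilted field was later also found in simulations of a classical model.\cite{ach99} All these results are numerical. I know of no proof that the semi-classical model has a planar transition when $J_{xz}\neq0$.

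Symmetry gives a reason to doubt that the threshold is sharp. The nondiagonal exchange goes back to Mukamel's Landau analysis of trigonal layered magnets.\cite{muk81} In the presence of axial order, trigonal symmetry admits an invariant that is cubic in the planar components, and by Landau's criterion such a term favors a discontinuous transition. I claim no novelty for this observation. It leaves open whether the coefficient is nonzero for the microscopic Hamiltonian, and whether the discontinuity survives fluctuations.

For the second question, mean-field theory is exact at infinite range.\cite{lp66} At finite range, discontinuous transitions have been established for particular models by contour expansions\cite{lmp99,gm07} and by reflection positivity.\cite{bcc06} These results do not cover the nondiagonal exchange, whose mirror symmetries act on the spins as well as on the lattice.

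In this paper I answer both questions when each spin has a large but finite number of neighbors. The planar transition exists and is of first order for every small $J_{xz}\neq0$, and the leading behavior of its jumps is computed. The ten interlayer neighbors of the real compound are not covered by the proof.

Section II defines the model and states the result. Sections III and IV treat two simpler systems: the model at infinite range, and a lattice of cells for which a Peierls estimate is derived. Section V combines them to prove the result and compares it with simulations and experiments. Section VI is a summary.

\section{The model}

The spins occupy triangular layers stacked along the $z$ axis. As in Ref.~\onlinecite{ple99}, $S^z$ takes the values $0,\pm1$ with equal a priori weights, $|\vec S|^2=2$, and the azimuth is uniformly distributed. The Hamiltonian is
\begin{align}
\mathcal H={}&-\sum_{i>j}J_{ij}\,\vec S_i\cdot Q\vec S_j-D\sum_i(S_i^z)^2-\vec H\cdot\sum_i\vec S_i\nonumber\\
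&-J_{xz}\sum_{\langle ij\rangle}\bigl(S_i^z\,\vec e_{ij}\cdot\vec S_j+S_j^z\,\vec e_{ij}\cdot\vec S_i\bigr),
\label{H}
\end{align}
with $Q=\mathrm{diag}(1,1,1/\eta)$. Planar vectors are identified with complex numbers and carry the index $\perp$. The last sum runs over nearest neighbors in a layer, and $e_{ij}$ is the cube root of unity parallel to the bond.

Let $N$ be the number of sites of a layer in a disc of radius $R$. The diagonal couplings $J_{ij}$ have three parts.
\begin{itemize}
\item Spins in adjacent layers at lateral distance at most $R$ are coupled by $J'=-K'/(2N)$, with $K'>0$.
\item Spins in the same layer at distance at most $R$ are coupled by $K/N$, with $K\ge0$.
\item The first three neighbor shells in a layer have additional couplings $J_1,J_2,J_3$.
\end{itemize}
Put $K_0=K+K'$. I call $J_1,J_2,J_3$ and $J_{xz}$ the short-range couplings.

A \emph{phase} is a Gibbs state that is invariant and ergodic under the translations preserving the even layers. It has an energy $E$ per spin and sublattice magnetizations $\vec m,\vec m'$. With the sublattices named so that $m_z\ge m_z'$, define
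\begin{equation}
M_z=\tfrac12(m_z+m_z'),\qquad \psi=\tfrac12(m_\perp-m_\perp').
\end{equation}

Let $\mu,\nu$ be the solution with $\mu>0.95$, $\nu>0$ of
\begin{align}
\artanh\mu&=\frac{2}{K_0}\Bigl(\frac{K\mu+K'\nu}{\eta}+H_z\Bigr),\nonumber\\
\artanh\nu&=\frac{2}{K_0}\Bigl(\frac{K\nu+K'\mu}{\eta}-H_z\Bigr).
\label{munu}
\end{align}
Its existence and uniqueness are shown in Section III. Put
\begin{equation}
\Lambda=\mu(1-\mu^2)+\nu(1-\nu^2)>0 .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix $K\ge0$, $K'>0$, $0<\eta\le1$ and $0\le H_z<K'/(\sqrt2\,\eta)$. Let $D$ be large enough. Let the short-range couplings be small enough, depending on $D$, with $J_{xz}\ne0$. Then there are positive numbers $T_*$, $\psi_*$, $\Delta E$ and a number $\Delta M$ with the following property.}

\emph{For every $\varepsilon>0$ there are an open temperature interval $I\ni T_*$ and numbers $N_0$ and $H_*>0$ such that, whenever $N\ge N_0$ and $|H_\perp|\le H_*$:}

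\emph{(a) Every phase with $T\in I$ is antiferromagnetic, with $m_z-m_z'>1$.}

\emph{(b) There is $T_{xy}\in I$ with $|T_{xy}-T_*|<\varepsilon$ that divides $I$ as follows. Above $T_{xy}$ every phase has $|\psi|<\varepsilon$. Below $T_{xy}$ every phase has $\psi$ within $\varepsilon$ of one of the three points}
\begin{equation}
-\operatorname{sgn}(J_{xz})\,\psi_*\,e^{2\pi ij/3},\qquad j=0,1,2.
\label{three}
\end{equation}

\emph{(c) At $T_{xy}$ phases of both kinds coexist. From the first kind to the second, $E$ drops by $\Delta E$ and $M_z$ rises by $\Delta M$, up to errors $\varepsilon$.}

\emph{As $D\to\infty$ and the short-range couplings tend to zero, $T_*\to K_0/2$ and}
\begin{equation}
\psi_*\simeq\frac83\,\Lambda\Bigl|\frac{J_{xz}}{K_0}\Bigr|^3,\qquad
\Delta E\simeq\frac{32}{9}\,\Lambda^2\,\frac{J_{xz}^6}{K_0^5},
\label{jumps}
\end{equation}
\emph{where $\simeq$ means that the ratio tends to one. If $H_z>0$, then $\Delta M>0$, and $\Delta M/\psi_*^2$ has a positive limit as the short-range couplings vanish at fixed $D$.}

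\medskip
At high temperatures the Gibbs state is unique,\cite{books} so that $m_z=m_z'$. The axial order is therefore lost at a second transition, above $I$. The ratio $K/K'$ is arbitrary. The values used for FeBr$_2$ in Ref.~\onlinecite{ple99}, namely $\eta=0.78$, $H_z=18|J'|$ and $K'=20|J'|$, give $\eta H_z/K'=0.702$, which lies in the allowed interval.

\section{Thermal properties at infinite range}

In this section $H_\perp=0$, and $\beta=1/T$ is close to $2/K_0$. Let $\mathcal H_\tau$ contain the terms of Eq.~(\ref{H}) with $D$, $\vec H$ and the short-range couplings, restricted to a rhombus $\tau$ in one layer. Define
\begin{align}
p(\vec h)&=\lim_{\tau}\frac1{|\tau|}\ln\int\exp\Bigl(-\beta\mathcal H_\tau+\vec h\cdot\sum_{i\in\tau}\vec S_i\Bigr),\label{p}\\
g(\vec m)&=\max_{|\vec h|\le5/\eta}\bigl[\vec h\cdot\vec m-p(\vec h)\bigr].
\end{align}
For $|\vec m|,|\vec m'|\le\sqrt2$, the mean-field free energy of two spins, in units of $T$, is
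\begin{align}
\Psi(\vec m,\vec m')={}&g(\vec m)+g(\vec m')+\beta K'\,\vec m\cdot Q\vec m'\nonumber\\
&-\tfrac12\beta K\,(\vec m\cdot Q\vec m+\vec m'\cdot Q\vec m').
\end{align}

Put $y=e^{-\beta D}$ and $\kappa=\beta J_{xz}$. For weak short-range couplings the cluster expansion about independent spins converges.\cite{books} Hence $p-\beta D$ is jointly analytic in $\vec h,\beta,y,H_z$ and these couplings, including at $y=0$.

The cutoff on $\vec h$ only serves to make $g$ Lipschitz. Indeed, replacing the concave term of $\Psi$ by its tangent shows that at a minimizer $\vec m$ minimizes $g(\vec m)-\vec h\cdot\vec m$ for $\vec h=\beta Q(K\vec m-K'\vec m')$. Since $|\vec h|<5/\eta$, this gives $\vec m=\nabla p(\vec h)$. So the minimizers are those obtained without the cutoff, and $g$ is analytic near them.

\medskip\noindent\textbf{Proposition 1.} \emph{Under the hypotheses of the Theorem there is $\beta_*=1/T_*$ at which $\Psi$ has exactly eight minimizers, all with positive definite Hessian. They consist of one with $\psi=0$, three with $\psi$ given by (\ref{three}), and the images of these under $\vec m\leftrightarrow\vec m'$. The eight vectors $\vec m$ are distinct. The differences $\Delta E$ and $\Delta M$ of $E=\frac12\partial_\beta\Psi$ and of $M_z$ between the two kinds behave as stated in the Theorem.}

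\medskip
The proof perturbs about the \emph{reference point}, where $y=0$, $\beta=2/K_0$ and the short-range couplings vanish. There $\Psi$ is the sum of an axial and a planar part.

\emph{Axial part.} Write $m_z=\mu$ and $m_z'=-\nu$. Put $k=\beta K/\eta$, $k'=\beta K'/\eta$, $k_0=k+k'\ge2$, $b=\beta H_z$ and $x=b/k'<1/\sqrt2$. The axial part is
\[
f=\iota(\mu)+\iota(\nu)-\tfrac k2(\mu^2+\nu^2)-k'\mu\nu-b(\mu-\nu),
\]
where $\iota$ is even and $\iota'=\artanh$. Its stationarity conditions are Eqs.~(\ref{munu}).

Consider a global minimizer. Exchanging the layers, we may assume $\mu+\nu\ge0$. Comparing with $(\nu,\mu)$, we may assume $\mu\ge\nu$. The sum of Eqs.~(\ref{munu}) is
\[
\artanh\mu+\artanh\nu=k_0(\mu+\nu).
\]
If $\mu+\nu>0$, the mean value theorem on $[-\nu,\mu]$ gives
\begin{equation}
k_0(1-\mu^2)<1 .
\label{stab}
\end{equation}
If $\mu+\nu=0$, the second derivative of $f$ along $(1,1)$ gives the same bound with $\le$. In both cases $\mu\ge1/\sqrt2>x$. Next,
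\[
f(\mu,\nu)-f(\mu,-\nu)=-2k'\nu(\mu-x),
\]
and $\nu=0$ is not stationary. Hence $\nu>0$, and (\ref{stab}) holds.

For $z>0$ let $\chi(z)$ be the positive root of $\artanh\chi=k\chi+k'z$. This function is increasing and strictly concave. It obeys $\chi\ge\tanh(2\min(\chi,z))$, while $\tanh2v>v$ for $0<v\le0.95$. Therefore
\[
\chi(z)\ge\tanh2z>z\qquad(0<z\le0.95).
\]
Equations (\ref{munu}) say that $\nu=\chi(\mu-x)$ and that $\mu$ is a fixed point of
\[
G(v)=\chi\bigl(x+\chi(v-x)\bigr).
\]
The map $G$ is strictly concave, with $G(0.95)>0.95$ and $G(1)<1$. It thus has exactly one fixed point above $0.95$, where $G'<1$, and $G'>1$ at any other fixed point.

At a fixed point the diagonal entries of the Hessian of $f$ are positive, and its determinant has the sign of $1-G'$. So the minimizer is unique up to exchange of the layers, and it is nondegenerate. It satisfies
\begin{equation}
\mu>0.95,\qquad\nu\ge\tanh0.48>0.44 .
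\label{bounds}
\end{equation}

\emph{Planar part.} Let $I_0$ be the modified Bessel function. Then
\begin{equation}
\ln I_0(\sqrt X)=\frac X4-\frac{X^2}{64}+\frac{X^3}{576}+\dots,
\label{bessel}
\end{equation}
and $\ln I_0(h)<h^2/4$ for $h>0$. The Legendre transform of $\ln I_0$ is therefore $c(m)=|m|^2+|m|^4/4+\dots$, and it exceeds $|m|^2$ for $m\ne0$. The planar part of $\Psi$ is
\begin{align*}
c(m_\perp)+c(m'_\perp)&-\tfrac12\beta K_0\bigl(|m_\perp|^2+|m_\perp'|^2\bigr)\\
&+\tfrac12\beta K'|m_\perp+m'_\perp|^2 .
\end{align*}
At $\beta K_0=2$ its only minimizer is the origin, and $\psi$ is the only soft direction.

\emph{Reduction to $\psi$.} For parameters near the reference point, all minimizers of $\Psi$ lie near the two just found. Take the one with $m_z>0$. At fixed small $\psi$, minimize over $m_z$, $m_z'$ and $m_\perp+m_\perp'$. By the implicit function theorem the result $W(\psi)$ is analytic.

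Allow $\kappa$ to be complex for a moment, with $\kappa e_{ij}$ as the bond vector. Then $W$ is unchanged by three operations: a common rotation of $\psi$ and $\kappa$, the substitution $\kappa\to e^{2\pi i/3}\kappa$ (a rotation of the lattice), and complex conjugation of both (a reflection). So $W$ is an analytic function of $|\psi|^2$, $|\kappa|^2$ and $\Real(\bar\kappa\psi)^3$. For real $\kappa$ this means
\begin{equation}
W(\psi)=W(0)+\mathcal F\bigl(|\psi|^2,\kappa^3\Real\psi^3\bigr),
\end{equation}
with $\mathcal F$ analytic in its arguments and in the parameters. When $y$ and the short-range couplings vanish,
\begin{equation}
\mathcal F(r^2,0)=(2-\beta K_0)r^2+\tfrac12r^4+O(r^6).
\label{F0}
\end{equation}

\emph{The cubic coefficient.} Let $y=J_1=J_2=J_3=0$, and put the layer on a torus. The planar field at site $i$ is $h_\perp+\kappa B_i$, where $B_i=\sum_je_{ij}S_j^z$ is a sum over the six neighbors. Integrating over the azimuths gives the factor
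\[
\prod_iI_0\bigl(|h_\perp+\kappa B_i|\bigr).
\]
It is to be averaged over independent Ising spins of some mean $m_z$.

The coefficient of $(\kappa\bar h_\perp)^3$ in $p$ is found by setting $X=\kappa\bar h_\perp B_i$ in Eq.~(\ref{bessel}). Because $\sum_iB_i=0$ identically, the linear term drops out, and with it every cross term of third order. The coefficient is thus $\langle B_i^3\rangle/576$.

Now $\langle B_i\rangle=0$ and $e_{ij}^3=1$. So $\langle B_i^3\rangle$ is six times the third cumulant of $S^z$, which is $-2m_z(1-m_z^2)$. Adding the complex conjugate, the leading anisotropic term of $p$ is
\begin{equation}
-\tfrac1{24}\,m_z(1-m_z^2)\,\kappa^3\Real h_\perp^3 .
\end{equation}
By stationarity, its effect on $g$ and $W$ is obtained by inserting the unperturbed values of the eliminated variables. With $h_\perp=2m_\perp$, it adds $\frac13m_z(1-m_z^2)\kappa^3\Real m_\perp^3$ to $g$. The two sublattices have $(m_z,m_\perp)=(\mu,\psi)$ and $(-\nu,-\psi)$, so their contributions add. At the reference point the derivative of $\mathcal F$ in its second argument is therefore
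\begin{equation}
\partial_2\mathcal F(0,0)=\Lambda/3>0 .
\label{cubic}
\end{equation}

\emph{The minimizers.} By continuity $\partial_2\mathcal F>0$ in a fixed neighborhood of the origin. For $\kappa\neq0$ and fixed $|\psi|=r>0$, the minimum of $W$ is thus attained in the three directions (\ref{three}), with positive angular curvature. Along these directions
\[
W-W(0)=r^2\varphi(r),\qquad\varphi(r)=\alpha-\gamma r+ur^2+O(r^3).
\]
Equations (\ref{F0}) and (\ref{cubic}) give $\gamma\simeq\Lambda|\kappa|^3/3$ and $u\simeq\frac12$. They also give $\varphi''>0$ and $\partial_\beta\varphi\simeq-K_0$ on a fixed interval $[0,r_1]$.

Consequently $\varphi$ has a single minimum, at a positive value $r\simeq\gamma/(2u)$. The minimal value decreases with $\beta$ and vanishes at one point $\beta_*$ near $2/K_0$. Let $\psi_*$ be the position of the minimum at $\beta_*$.

At $\beta_*$ the minimizers of $W$ are the origin and the points (\ref{three}). They are nondegenerate, since $\alpha=\varphi(0)>0$ and the radial curvature at $\psi_*$ is $\psi_*^2\varphi''>0$. The eight vectors $\vec m$ are distinct, because $m_z$ changes sign under exchange of the layers and $|m_\perp+m_\perp'|$ is a small multiple of $|\psi|$. Finally,
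\[
\Delta E=-\tfrac12\psi_*^2\,\partial_\beta\varphi\simeq\tfrac12K_0\psi_*^2 .
\]
With $\kappa\simeq2J_{xz}/K_0$ this proves Eq.~(\ref{jumps}).

\emph{The axial jump.} Since $M_z=-\partial_{H_z}\Psi/(2\beta)$,
\[
\Delta M=-\frac{\psi_*^2}{2\beta}\,\partial_{H_z}\varphi(\psi_*).
\]
As the short-range couplings vanish at fixed $D$, the last factor tends to $\partial_{H_z}\alpha$.

Put $\sigma=1-\mu^2$ and $\sigma'=1-\nu^2$. A free spin whose state $S^z=0$ has probability $w$ contributes $|m_\perp|^2/(1+w)$ to $g$. On the two sublattices $w=\frac y2\sqrt\sigma$ and $\frac y2\sqrt{\sigma'}$, up to $O(y^2)$. Hence
\[
\alpha=2-\beta K_0-\tfrac y2\bigl(\sqrt\sigma+\sqrt{\sigma'}\bigr)+O(y^2).
\]
Differentiating Eqs.~(\ref{munu}) gives
\[
\frac{d(\sqrt\sigma+\sqrt{\sigma'})}{db}=\frac{\nu\sqrt{\sigma'}(1-k_0\sigma)-\mu\sqrt\sigma(1-k_0\sigma')}{(1-k\sigma)(1-k\sigma')-k'^2\sigma\sigma'} .
\]
The denominator is positive by nondegeneracy. For $b>0$ one has $\mu>\nu$, and $\mu^2+\nu^2>1$ by (\ref{bounds}). It follows that $\nu\sqrt{\sigma'}>\mu\sqrt\sigma$. By (\ref{stab}), also $1-k_0\sigma>\max(0,1-k_0\sigma')$. The numerator is therefore positive, and $\partial_{H_z}\alpha<0$ for large $D$. This completes the proof of Proposition 1.

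\section{Thermal properties of a cell model}

The step to finite $N$ needs a Peierls estimate for competing states that are not related by symmetry. The strategy is that of Pirogov--Sinai theory:\cite{pst} the partition function of every region is bounded in terms of the true free energy. Here the bound comes from Shearer's entropy inequality,\cite{cgfs86} so no expansion is required.

Consider cells $u\in\mathbb Z^3$, with distances in the maximum norm. Two cells at distance one are adjacent and form a bond. There are 26 neighbors, and 13 bonds, per cell.

Each cell carries a variable with a priori probability measure $\lambda$. This variable determines a label $\theta_u\in\{1,\dots,q\}$ and a deviation $d_u\in[0,1]$. The Gibbs weight is $\exp(-\sum U_{uv})$, with translation invariant bond energies obeying
\begin{gather}
c\,\epsilon_{uv}-\delta\le U_{uv}/n\le C\epsilon_{uv}+\delta,\label{U}\\
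\epsilon_{uv}=d_u+d_v+\mathbf 1[\theta_u\ne\theta_v],\nonumber
\end{gather}
where $0<c\le C$. Assume also that on all large cubic tori, with $V$ cells,
\begin{equation}
Z\ge e^{-\delta nV}.
\label{Z}
\end{equation}

\medskip\noindent\textbf{Proposition 2.} \emph{Given $q,c,C$, there is $c_1>0$ such that the following holds for all sufficiently small $\delta$ and large $n$. Every translation ergodic Gibbs state has a label $a$ with}
\[
\mathrm{Prob}(\theta_u\ne a)\le e^{-c_1n},\qquad\langle d_u\rangle\le\delta/c .
\]

Work first on a torus. By (\ref{U}) and (\ref{Z}), $-\delta n\le V^{-1}\ln Z\le13\delta n$. Adding a constant to all $U_{uv}$, we may assume $Z=1$, at the price of replacing $\delta$ by $2\delta$ in (\ref{U}).

\emph{A bound for arbitrary regions.} Let $A$ be a nonempty set of cells. Let $U_A$ be the energy of the bonds inside $A$, and $\partial A$ the set of its cells adjacent to the complement. For a label $a$, put $d^a_u=d_u+\mathbf 1[\theta_u\ne a]$, and let $\bar d^a$ be the average of $d^a_u$ over $A$. Then
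\begin{gather}
\int e^{-U_A-nB}\,d\lambda\le1,\label{cover}\\
B=26\sum_{u\in\partial A}\bigl(Cd_u^a+C\bar d^a+4\delta\bigr).\nonumber
\end{gather}

To prove this, let $\pi$ be a probability measure on the configurations in $A$, and $\mathcal D(\pi)$ its relative entropy with respect to the product of the measures $\lambda$. Put $\rho=|A|/V$. Cover the torus by independent, uniformly distributed translates of $A$, each carrying an independent sample of $\pi$. Give every cell the value from the first translate that covers it. For given translates this defines a trial state on the torus, which is a product of marginals of $\pi$.

Order the cells of $A$. By the chain rule, $\mathcal D(\pi)=\sum_u\mathcal D_u$, where $\mathcal D_u$ is the relative entropy of cell $u$ conditional on the earlier cells. Conditioning on fewer cells can only lower this quantity. So the marginal on a subset has relative entropy at most the sum of $\mathcal D_u$ over that subset. A given cell of the $j$th translate is used with probability $(1-\rho)^{j-1}$. Summing over $j$, the trial state has mean relative entropy at most $\mathcal D(\pi)/\rho$.

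For the energy, put $\tilde U=U+2\delta n\ge0$ and fix a bond of the torus. In the first translate that touches it, this bond is uniformly distributed over the parallel bonds touching $A$. There are at least $|A|$ of these. If only one end $u$ is covered, the other end takes its value from an independent sample, at a uniformly distributed cell of $A$. Since $\epsilon_{uv}\le d_u^a+d_v^a$, the mean of $\tilde U$ is then at most $n\langle Cd_u^a+C\bar d^a+4\delta\rangle_\pi$.

At most $|A|$ parallel bonds lie inside $A$. Subtracting $2\delta n$ again and summing over all bonds, the mean energy is at most $\langle U_A+nB\rangle_\pi/\rho$. The variational principle and $Z=1$ now give
\[
\langle U_A+nB\rangle_\pi+\mathcal D(\pi)\ge0 .
\]
Minimizing over $\pi$ yields (\ref{cover}).

Let $\zeta>0$ be a small constant, to be fixed below, and assume $26\delta\le c\zeta$. Call a configuration in $A$ \emph{$a$-regular} if $\theta=a$ on $\partial A$ and at most $\zeta|A|$ cells have another label. Then
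\begin{equation}
\int_{a\text{-reg.}}e^{-U_A-26Cn\sum_{\partial A}d_u}\,d\lambda\le2e^{156C\zeta n|\partial A|}.
\label{reg}
\end{equation}
Indeed, where $\sum_Ad_u\le\zeta|A|$ one has $\bar d^a\le2\zeta$, and (\ref{cover}) applies. Elsewhere the exponent is at most $-n(c\zeta-26\delta)|A|\le0$ by (\ref{U}).

\emph{Contours.} A cell is bad if it has a neighbor with a different label. Choose an integer $t\ge2$ with
\[
\Bigl(1+\frac{c}{104C}\Bigr)^t>2(2t+1)^3 .
\]
The contours are the connected components of the set of cells within distance $t$ of a bad cell.

For a contour $\Gamma$, let $\Gamma_j$ consist of the cells within distance $j$ of its bad cells, and put
\[
Y_j=|\Gamma_0|+\sum_{u\in\Gamma_j}d_u .
\]
Since $Y_t\le2(2t+1)^3Y_0$, there is a smallest $j<t$ with $Y_{j+1}-Y_j\le cY_j/(104C)$. Call this $\Gamma_j$ the core of $\Gamma$, and $\Gamma_{j+1}\setminus\Gamma_j$ its rim. This choice of a cheap layer is De Giorgi's slicing device.

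The sum of $\epsilon_{uv}$ over the bonds touching the core is at least $Y_j/2$. Hence their energy $U_{\rm core}$ satisfies
\begin{equation}
U_{\rm core}-26Cn\sum_{\rm rim}d_u\ge n(c_2-52\delta)|\Gamma|,
\label{core}
\end{equation}
with $c_2=c/[4(2t+1)^3]$. Fix $\zeta$, and then $\delta$, so small that $52\delta+156C\zeta\le c_2/2$.

Fix a length $L$, smaller than a quarter of the side of the torus. A contour of diameter less than $L$ can be viewed as a subset of $\mathbb Z^3$. Its \emph{hull} is the contour together with the finite components of its complement. The cells adjacent to the hull from outside form a connected set.\cite{tim13} None of them is bad, so they share one label, the exterior label. Two hulls are nested or disjoint.

\emph{Removal of contours.} Declare all contours of diameter at least $L$ removed, and the others kept. Define a coarse label as the exterior label on the hull of each outermost kept contour, and as $\theta_u$ elsewhere. Adjacent cells outside the removed cores have the same coarse label. This is clear within one hull and outside all hulls, and across the boundary of a hull it is the definition of the exterior label.

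Let $A_a$ be the set of cells outside the removed cores that have coarse label $a$. Different sets $A_a$ are not adjacent. The sets $\partial A_a$ make up the rims of the removed contours, and $\theta=a$ on $\partial A_a$.

Suppose that, for some $a$ and $j$, the set $A_a$ contains more than $\zeta|A_a|/(j+1)^5$ outermost kept contours of diameter $j$. Choose one such pair $(a,j)$ by a fixed rule, remove all these contours, and recompute the sets $A_a$. Repeat until no such pair is left. A hull of diameter $j$ has at most $(j+1)^3$ cells, and $\sum_{j\ge1}(j+1)^{-2}<1$. So at the end the configuration in every $A_a$ is $a$-regular.

The \emph{record} of this procedure lists the contours removed at each stage, with their cores and the labels on their rims. If the first stage is empty, it also lists the constant coarse label. The record determines the sets $A_a$ at every stage.

Let $s$ be the total size of the contours in a given record. Apply (\ref{core}) to each of them and (\ref{reg}) to each final set $A_a$. Since $Z=1$ and $\sum_a|\partial A_a|\le s$,
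\begin{equation}
\mathrm{Prob}(\text{record})\le2^qe^{-c_2ns/2}.
\label{record}
\end{equation}

\emph{Counting.} There are at most $C_1^s$ contours of size $s$ through a given cell, including the choice of core and rim labels. Suppose that a later stage removes $M$ contours of diameter $j$ from $A_a$. One cell of each can be marked in at most
\[
\binom{|A_a|}{M}\le\bigl[e(j+1)^5/\zeta\bigr]^M
\]
ways, and their total size is at least $(j+1)M$. So there are at most $C_2^s$ possible later stages of size $s$, and at most $(2C_2)^s$ sequences of later stages of total size $s$. The constants $C_1,C_2$ do not depend on $n$, $L$ or $V$.

For large $n$, summing (\ref{record}) over the later stages thus costs at most a factor two. Let $s_L$ be the number of cells in contours of diameter at least $L$. Each of these contours has at least $L$ cells, so summing over the first stage gives
\begin{align}
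\bigl\langle e^{c_2ns_L/4}\bigr\rangle&\le q2^{q+1}\exp\Bigl[V\sum_{s\ge L}\bigl(C_1e^{-c_2n/4}\bigr)^s\Bigr]\nonumber\\
&\le q2^{q+1}\exp\bigl[Ve^{-c_2nL/8}\bigr].
\label{moment}
\end{align}

\emph{Infinite volume.} On a cube of $V$ cells, a Gibbs state has density at most $\exp O(V^{2/3})$ with respect to the torus measure. Whether a cell lies in a contour of diameter at least $L$ is decided in a bounded neighborhood. Apply Jensen's inequality to (\ref{moment}) and let $V\to\infty$. In a translation invariant Gibbs state this event then has probability at most $e^{-c_2nL/8}$.

A cell therefore lies in the hull of a contour of diameter $j$ with probability at most $(2j+1)^3e^{-c_2nj/8}$. The sum over $j$ is at most $e^{-c_1n}$, for a suitable $c_1$. Almost surely all contours are finite and every cell lies in finitely many hulls. The coarse label, with nothing removed, is then constant on $\mathbb Z^3$. In an ergodic state it is a fixed label $a$, and $\theta_u=a$ outside the hulls.

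Finally, (\ref{U}) and $Z=1$ give $\langle\exp(cn\sum\epsilon_{uv})\rangle\le e^{26\delta nV}$ on the torus. The same passage to infinite volume yields $\langle d_u\rangle\le\delta/c$. This proves Proposition 2.

\section{Thermal properties at finite range}

Fix parameters as in Proposition 1. In this section $o(1)$ refers to the limit $R\to\infty$, $\beta\to\beta_*$, $H_\perp\to0$, taken in any manner. Unless stated otherwise, $\mathcal H_\tau$, $p$, $g$ and $\Psi$ are evaluated at $\beta_*$ and $H_\perp=0$.

\emph{Mapping onto the cell model.} Divide each layer into rhombic tiles $\tau$ of side $\ell=\lfloor R^{1/2}\rfloor$. A cell is a rhombus of side $\ell\lceil2R/\ell\rceil$ in two consecutive layers, and $n$ is its number of spins. Only equal or adjacent cells interact.

Let $\vec m_i=\vec m_\tau$ be the mean spin of the tile $\tau$ containing site $i$. In the couplings of range $R$, replace $\vec S_i$ by $\vec m_i$, and drop the short-range bonds between tiles. For each pair of cells this changes the energy by $O(n\ell/R+n/\ell)=o(n)$. Up to such errors and a constant $\frac12\Psi_{\min}$ per spin,
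\begin{align}
\beta\mathcal H={}&\sum_\tau\bigl[\beta_*\mathcal H_\tau-\ell^2g(\vec m_\tau)\bigr]\nonumber\\
&+\frac1{2N}{\sum}'\bigl[\Psi(\vec m_i,\vec m_j)-\Psi_{\min}\bigr]\nonumber\\
&+\frac{\beta_*K}{2N}{\sum}''(\vec m_i-\vec m_j)\cdot Q(\vec m_i-\vec m_j).
\label{split}
\end{align}
Here $\sum'$ runs over the interlayer pairs of range $R$, and $\sum''$ over the in-layer pairs. Both sums have nonnegative terms.

Let $\lambda$ be the normalized Gibbs measure of the first line in one cell. Its normalization is $e^{o(n)}$. For the upper bound, approximate the maximum defining $g$ on a fine finite set of fields, bound it by a sum of exponentials, and use Eq.~(\ref{p}). For the lower bound, use $g\ge-p(0)$.

Let $U_{uv}$ contain the remaining terms between $u$ and $v$, including the errors, together with $1/26$ of those inside each of the two cells.

Number the minimizers $(\vec m^a,\vec m'^a)$ by $a=1,\dots,8$. Label a site $i$ of an even layer by the index of the vector $\vec m^a$ nearest to $\vec m_i$, and let $\Delta_i$ be the squared distance. In odd layers use $\vec m'^a$. By Proposition 1, $\Psi(\vec m_i,\vec m_j)-\Psi_{\min}$ lies between two positive multiples of
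\[
\Delta_i+\Delta_j+\mathbf 1[\text{$i$ and $j$ have different labels}].
\]
The in-layer terms are at most a multiple of the same expression.

Let $\theta_u$ be the most frequent label in the cell. Let $d_u$ be the cell average of $\Delta_i+\mathbf 1[\text{label of }i\ne\theta_u]$, divided by a constant so that $d_u\le1$. The upper bound in (\ref{U}) follows at once, with $\delta=o(1)$.

For the lower bound, divide the layers of two adjacent cells into a bounded number of patches, with sides between $R/16$ and $R/8$. Link two patches if they lie in adjacent layers and their projections touch or overlap. All pairs of sites in linked patches are coupled, and the graph of links is connected. Let $\omega$ be the largest fraction of differently labeled pairs on any link. The interlayer sum is at least a fixed multiple of $n(\omega+\bar\Delta)$, where $\bar\Delta$ is the average of $\Delta_i$.

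On every link, one label is carried by all but a fraction $2\omega$ of the sites of each patch. If $\omega<1/4$, this label is the same on all links and equals both $\theta_u$ and $\theta_v$. So in every case $\epsilon_{uv}$ is at most a multiple of $\omega+\bar\Delta$. This proves (\ref{U}), with $c$ and $C$ independent of $R$.

For (\ref{Z}), use as a trial state the product of the tile Gibbs measures in the fields $\nabla g(\vec m^a)$ and $\nabla g(\vec m'^a)$, for one $a$. Its relative entropy with respect to $\lambda$ is $o(n)$ per cell, because $g(\vec m)\ge\vec h\cdot\vec m-p(\vec h)$. Since $p$ is differentiable, the tile magnetizations concentrate at the minimizer. Hence $\langle U_{uv}\rangle=o(n)$, and (\ref{Z}) follows.

\emph{Magnetization and energy of a phase.} Decompose a phase into components that are ergodic under translations by cells. These are Gibbs states with the same sublattice magnetizations and energy. By Proposition 2, in each of them the tile magnetizations concentrate at one minimizer $a$. Thus the magnetizations of every phase are within $o(1)$ of those of a minimizer.

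The decomposition (\ref{split}) and the trial state are also available at any fixed $\beta'$ near $\beta_*$, with the function $\Psi_{\beta'}$. Let a periodic state have energy $E$ and entropy $\mathcal S$ per spin. Since relative entropy is nonnegative,
\begin{equation}
\beta'E-\mathcal S\ge\tfrac12\overline{\langle\Psi_{\beta'}(\vec m_i,\vec m_j)\rangle}-o(1),
\label{var}
\end{equation}
where the bar is the average over interlayer pairs. Periodic Gibbs states minimize the left side.\cite{books} Together with the trial state, this shows that the free energy $F$ per spin obeys
\begin{equation}
\beta'F(\beta')=\tfrac12\min\Psi_{\beta'}+o(1),
\label{LP}
\end{equation}
which is the Lebowitz--Penrose limit.\cite{lp66}

For a component concentrated at $a$, one has $\beta E-\mathcal S=\frac12\Psi_{\beta_*}(a)+o(1)$. Subtracting this from (\ref{var}) gives
\[
(\beta'-\beta_*)E\ge\tfrac12\bigl[\Psi_{\beta'}(a)-\Psi_{\beta_*}(a)\bigr]-o(1).
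\]
Letting $\beta'$ approach $\beta_*$ from both sides yields $E=\frac12\partial_\beta\Psi(a)+o(1)$.

\emph{The transition.} We may assume that $\varepsilon$ is much smaller than $\psi_*$ and $\Delta E$. By the above, there are $\Delta\beta>0$, $N_0$ and $H_*$ such that the following holds for $|\beta-\beta_*|\le\Delta\beta$, $N\ge N_0$ and $|H_\perp|\le H_*$. Every phase has magnetizations and energy within $\varepsilon/2$ of those of a minimizer. With (\ref{bounds}) this proves (a). It also divides the phases into two kinds, with energies near $E_{\rm dis}$ and near $E_{\rm ord}=E_{\rm dis}-\Delta E$.

The function $\beta F$ is concave. The energies of the phases lie between its one-sided derivatives, and both extremes are attained by phases.\cite{books} Concavity and (\ref{LP}) show that every phase at $\beta_*+\Delta\beta$ has
\[
E\le E_{\rm ord}+O(\Delta\beta)+o(1).
\]
Likewise, every phase at $\beta_*-\Delta\beta$ has $E\ge E_{\rm dis}-O(\Delta\beta)-o(1)$. Take $\Delta\beta$ small, then increase $N_0$ and decrease $H_*$. The two ends of the interval then carry only ordered and only disordered phases, respectively.

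The monotone derivative of $\beta F$ must pass from one energy window to the other, and it takes no value in between. It therefore jumps across the gap at exactly one interior point $1/T_{xy}$. Both kinds of phase occur there, and only one kind occurs on either side. This proves (b) and (c), and with them the Theorem.

For $H_\perp=0$, the threefold rotation and the shift by one layer generate at least six phases below $T_{xy}$ and at least eight at $T_{xy}$. The ordered planar spins are thus locked to the crystal axes. The locking is thermal in origin: the nondiagonal term vanishes in every configuration that is uniform within the layers, and $\Lambda$ is a sum of third cumulants of the axial spins.

\emph{Comparison with simulations and experiments.} For small $J_{xz}$, the Theorem shows that any threshold for discontinuous ordering tends to zero as $N$ grows. By Eq.~(\ref{jumps}), halving $J_{xz}$ reduces the latent heat and the jump in $M_z$ by a factor of about 64. So steep a dependence could look like a threshold in a simulation of $20^3$ spins. This is an interpretation of Ref.~\onlinecite{ple99}, not a consequence of the proof. In the tetragonal models studied there, the fourfold symmetry forbids the cubic term, so the present mechanism is absent.

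The discontinuity occurs on an open set of couplings and persists in slightly tilted fields. It is weak whenever $J_{xz}$ is small compared with the total exchange. Within the semi-classical description, a weakly first-order transition like that of Ref.~\onlinecite{pet98} thus needs no fine tuning.

The result has definite limits. The number $N_0$ depends on $J_{xz}$ and has not been estimated, so nothing is proved for $N=10$. Strong in-layer exchange is allowed only when it has long range, and $D$ must be large. Above $T_{xy}$ the planar order parameter is shown to tend to zero with increasing $N$ and vanishing tilt, but not to vanish identically. Finally, the spins are semi-classical throughout, and no claim is made about the quantum Hamiltonian.

\section{Summary}

Simulations of the semi-classical S = 1 model of FeBr$_2$ had indicated a planar transition inside the antiferromagnetic phase, which became discontinuous beyond a threshold of the nondiagonal exchange. Here this transition has been proved to exist for diagonal exchange of large finite range and strong single-ion anisotropy. In that regime it is discontinuous for arbitrarily small nondiagonal exchange.

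At third order in $J_{xz}$, axial fluctuations generate a threefold anisotropy of the planar spins. Its coefficient was computed from the Hamiltonian, and the two sublattices contribute with the same sign. A Peierls estimate based on an entropy inequality carries the resulting first-order transition from infinite to finite range, in axial and in slightly tilted fields. The planar order parameter jumps as $|J_{xz}|^3$, while the latent heat and the axial jump scale as $J_{xz}^6$.

\end{document}
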